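# One random edge: a short proof of the weak-decay theorems for inhomogeneous long-range percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mönch proved that if inhomogeneous long-range percolation in the weak decay regime percolates, then a box of side $n$ contains a cluster of size $n^{d-o(1)}$ with high probability. He deduced continuity of the percolation function, a truncation property, and transience. We replace his renormalisation by one observation: adding a uniformly random edge inside a large box hardly changes the mean of any bounded increasing function of the graph. The size of the largest cluster is therefore almost additive. This gives short proofs of all four theorems, each in a stronger form, including continuity in dimension one.

## 1. Setting and results

### The model

We use the model of Mönch [12]. Let $\eta$ be a simple point process on $\mathbb R^d$, or a random subset of $\mathbb Z^d$, where $d\ge1$. It is stationary and ergodic under the corresponding translations and has finite positive intensity. After rescaling space, we may assume the intensity is at most $1$.

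Given $\eta$, let $T_x$ (for points $x$ of $\eta$) and $U_{xy}$ (for unordered pairs of points) be independent uniform marks in $(0,1)$. The graph $G$ has vertex set $\eta$, and $xy$ is an edge if
$$U_{xy}\le 1-e^{-\varphi(T_x,T_y,|x-y|)}.$$
Here $\varphi\ge0$ is symmetric in its first two arguments and non-increasing in all three. The graph $G$ is stationary and ergodic.

Throughout, we assume *weak decay*: there are $\mu\in(0,1)$ and $\delta<2$ such that, for all large $r$,
$$\int_\varepsilon^1\!\!\int_\varepsilon^1\varphi(s,t,r)\,ds\,dt\ \ge\ r^{-d\delta},\qquad\text{where }\varepsilon=r^{-d(1-\mu)}.\tag{WD}$$
The hypothesis $\bar\delta_{\mathsf{eff}}(0+)<2$ of [12] is the same bound for the integral over the smaller square $[\varepsilon,1-\varepsilon]^2$, so it implies (WD).

We keep two standing assumptions of [12]: almost surely $G$ is locally finite, and it has at most one infinite cluster $\mathcal C$. Put $\mathcal C=\emptyset$ if there is none. Uniqueness is in fact automatic here, by the classical argument recalled in the appendix.

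Let $G[\Lambda]$ be the subgraph induced by $\eta\cap\Lambda$, and let $Q_n=(0,n]^d$. Let $K_n$ and $K_n'$ be the sizes of the largest and second largest clusters of $G[Q_n]$, with value $0$ if the cluster does not exist. Put
$$\theta=\mathbb E|\mathcal C\cap Q_1|.$$
This is the intensity times the Palm probability that the origin lies in an infinite cluster. Let $\theta(p)$ be the corresponding density after Bernoulli bond percolation on $G$ with retention probability $p$. Let $\theta_L$ be the density of vertices in infinite clusters after all edges longer than $L$ are deleted.

### Previous results

The best previous results in this generality are Mönch's [12]. His main theorem, on which the others rest, is the following.

* **Theorem 2.3 of [12].** If $\eta$ is positively correlated and $\theta>0$, then $\mathbb P(K_n>n^{\lambda d})\to1$ for every $\lambda\in(0,1)$.

He uses centred cubes, which give the same law for $K_n$. From this theorem he derives three more.

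* **Theorem 2.4.** If $d\ge2$ and $\eta$ has finite range of dependence, then $\theta(p)$ is continuous. The case $d=1$ is left open in his Remark 2.5.
* **Theorem 2.6.** Under the same conditions, $\theta>0$ implies $\theta_L>0$ for large $L$.
* **Theorem 2.7.** If $\eta$ is Poisson or an independently percolated lattice, then $\mathcal C$ is transient whenever it exists.

His proofs extend the multiscale renormalisation that Berger [3] developed for homogeneous long-range percolation.

More is known for particular models. For independent edges, Biskup [4] obtained clusters of linear size, Bäumler [2] proved truncation results, and Hutchcroft [8] gave a different, quantitative proof that there is no percolation at criticality. Moreno Alonso and Komjáthy [13] used renormalisation to prove a law of large numbers, continuity, truncation and transience on transitive graphs of polynomial growth, again with independent edges. With vertex marks, Jorritsma, Komjáthy and Mitsche [9] proved a law of large numbers and large deviation estimates for the giant in kernel-based spatial random graphs. We do not recover the stretched exponential estimates in these works.

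### What is new

**Theorem 1.** As $n\to\infty$, $K_n/n^d\to\theta$ and $K_n'/n^d\to0$ in $L^1$. Moreover, there are $\alpha,C,r_0>0$, depending only on $d$ and $\varphi$, such that
$$\theta\ \ge\ \ell^{-d}\,\mathbb EK_\ell-C\ell^{-\alpha}\qquad\text{for all integers }\ell\ge r_0.$$

In particular, if $\theta>0$ then $\mathbb P(K_n\ge\theta n^d/2)\to1$. This contains Theorem 2.3 of [12] and does not need positive correlations.

**Theorem 2.** The function $p\mapsto\theta(p)$ is continuous on $[0,1]$.

**Theorem 3.** If $d\ge2$ and $\eta$ has finite range of dependence, then $\theta_L\to\theta$ as $L\to\infty$.

**Theorem 4.** If $\theta>0$, then $\mathcal C$ is almost surely transient.

Theorems 1, 2 and 4 hold for every $d\ge1$ and every stationary ergodic $\eta$ as above. To my knowledge they are new in this generality.

The main contribution is the proof. The proof of Theorem 2.3 in [12] takes seven lemmas. It uses regular sets of marks, a recursive notion of living cubes on superexponential scales, random tagging, and a conditional FKG inequality. Our proof of Theorem 1, in Sections 2 and 3, consists of a variance computation, Jensen's inequality and a geometric series. It needs no recursively defined events, sprinkling or correlation inequality. The reason is that Lemma 1 below applies to *every* increasing function of the whole graph, so we never have to track which marks have been examined.

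Three ideas have known precedents. Alon, Benjamini and Stacey [1] proved uniqueness of the giant on expanders by showing that a random edge is rarely pivotal; Lemmas 1 and 2 are in that spirit. Losing a summable amount of density across scales is a familiar device in long-range percolation; see for example [6]. The averaging in Lemma 3 is Maurey's empirical method [14].

## 2. Adding one random edge

We first extract a single pair of mark levels from (WD). Let $r$ be large. Since $\int_\varepsilon^1\int_\varepsilon^1\frac{ds\,dt}{st}=\log^2\varepsilon$, there are $s,t\in(\varepsilon,1)$ with
$$st\,\varphi(s,t,r)\ge r^{-d\delta}/\log^2\varepsilon.$$
Let $q=1-e^{-\varphi(s,t,r)}$ be the corresponding connection probability. As $1/(1-e^{-x})\le1+1/x$, we have
$$\frac1{stq}\le \varepsilon^{-2}+r^{d\delta}\log^2\varepsilon .$$
Fix $\alpha$ with $0<6\alpha<d\min(\mu,1-\delta/2)$, and put $\rho=r^{d-6\alpha}$. The right side above is $o(\rho^2)$. So there is $r_0\ge1$ such that, for all $r\ge r_0$,
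$$\frac1s\le\rho,\qquad\frac1t\le\rho,\qquad\frac1{stq}\le\rho^2.\tag{1}$$
From now on (WD) is used only through (1).

A *box* is a product of intervals $(a_i,b_i]$ with integer endpoints. All three lemmas use the following notation. A box $B$ of diameter at most $r$, where $r\ge r_0$, is split into two boxes $B_1,B_2$, and
$$V_i=\eta\cap B_i,\qquad N=|V_1|+|V_2|,\qquad h=\min(|V_1|,|V_2|).$$
Note that $|V_1||V_2|\le hN$ and $\mathbb EN\le r^d$. We write $\mathbb E_\eta$ for expectation given $\eta$.

**Lemma 1.** Fix $\eta$ with $h\ge1$, and let $e$ be uniform in $V_1\times V_2$, independently of the marks. Let $f$ be a measurable $[0,1]$-valued function of graphs on $\eta$ that does not decrease when edges are added. Then
$$\mathbb E_\eta f(G+e)\le\mathbb E_\eta f(G)+\sqrt{\rho/h}.$$

*Proof.* We may assume $h\ge\rho$. For $(u,v)\in V_1\times V_2$, let
$$E_{uv}=\{T_u\le s,\ T_v\le t,\ U_{uv}\le q\}.$$
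Conditioning on $E_{uv}$ has the same effect in law as multiplying these three marks by $s$, $t$ and $q$. By monotonicity of $\varphi$, this multiplication destroys no edge and makes $uv$ an edge. Hence $\mathbb E_\eta f(G+uv)\le\mathbb E_\eta[f(G)\mid E_{uv}]$. Averaging over $(u,v)$ gives
$$\mathbb E_\eta f(G+e)\le\mathbb E_\eta[f(G)Z],\qquad Z=\frac1{stq\,|V_1||V_2|}\sum_{u,v}\mathbf 1_{E_{uv}}.$$

We have $\mathbb E_\eta Z=1$. Two of the events $E_{uv}$ are independent unless they share $u$, or $v$, or both. These three cases give the three terms in
$$\operatorname{Var}_\eta Z\le\frac1{s|V_1|}+\frac1{t|V_2|}+\frac1{stq\,|V_1||V_2|}\le\frac{3\rho}h ,$$
where the last step uses (1). Therefore
$$\mathbb E_\eta[f(G)(Z-1)]\le\mathbb E_\eta(Z-1)_+=\tfrac12\mathbb E_\eta|Z-1|\le\sqrt{\rho/h}.\qquad\square$$

## 3. Proof of Theorem 1

For $B\subset\Lambda$, let $M_\Lambda(B)$ be the largest number of vertices of $B$ that lie in a single cluster of $G[\Lambda]$. It increases with $B$, with $\Lambda$ and with the graph. Also $K_n=M_{Q_n}(Q_n)$.

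**Lemma 2.** For every box $\Lambda\supset B$,
$$\mathbb EM_\Lambda(B)\ge\mathbb EM_\Lambda(B_1)+\mathbb EM_\Lambda(B_2)-r^{d-\alpha}.$$

*Proof.* Let $A_i\subset V_i$ attain $M_\Lambda(B_i)$, and put $D=|A_1|+|A_2|-M_\Lambda(B)$. Then
$$0\le D\le\min(|A_1|,|A_2|).$$
Suppose $h\ge1$. Given $G$, the random edge $e$ lands in $A_1\times A_2$ with probability at least $D^2/(hN)$. When it does, it raises $M_\Lambda(B)$ by at least $D$. Lemma 1 with $f=M_\Lambda(B)/N$ therefore gives
$$\frac{\mathbb E_\eta D^3}{hN^2}\le\sqrt{\rho/h},\qquad\text{so}\qquad\mathbb E_\eta D^3\le N^{5/2}\rho^{1/2}.$$
The last bound also holds when $h=0$, since then $D=0$. By two applications of Jensen's inequality,
$$\mathbb ED\le(\mathbb EN)^{5/6}\rho^{1/6}\le r^{d-\alpha}.\qquad\square$$

A cube of side $2m$ can be cut into $2^d$ cubes of side $m$ by $2^d-1$ bisections. By Lemma 2 with $r=2\sqrt d\,m$, these bisections lose $O(m^{-\alpha})$ per unit volume. Let $\ell\ge r_0$ be an integer and let $n=2^j\ell$. Summing over $m=\ell,2\ell,\dots,n/2$ gives
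$$g_n:=\frac{\mathbb EK_n}{n^d}\ \ge\ \frac1{n^d}\sum_{B}\mathbb EM_{Q_n}(B)-C\ell^{-\alpha}.\tag{2}$$
Here $C=C(d,\alpha)$, and the sum is over the cubes $B$ of side $\ell$ that tile $Q_n$.

**Lower bound.** Let $B^k$ be the cube $B$ enlarged by $k$ on every side. For fixed $\ell$ and $k$, the fraction of cubes in (2) with $B^k\subset Q_n$ tends to $1$. By stationarity,
$$\liminf_{j\to\infty}g_{2^j\ell}\ge\ell^{-d}\,\mathbb EM_{Q_\ell^k}(Q_\ell)-C\ell^{-\alpha}.$$
The finite set $\mathcal C\cap Q_\ell$ lies in a single cluster of $G[Q_\ell^k]$ once $k$ is large. Monotone convergence in $k$ thus gives $\liminf_jg_{2^j\ell}\ge\theta-C\ell^{-\alpha}$.

Now fix an integer $L\ge r_0$. Every $n\ge L$ satisfies $2^j\ell\le n\le(1+1/L)2^j\ell$ for some $j\ge0$ and some integer $\ell\in[L,2L)$. Since $K_n$ increases with $n$,
$$\liminf_n g_n\ge(1+1/L)^{-d}(\theta-CL^{-\alpha}).$$
Letting $L\to\infty$ gives $\liminf_n g_n\ge\theta$.

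**Upper bound.** Let $I_n=|\mathcal C\cap Q_n|$. Let $W_{n,k}$ count the vertices of $Q_n$ whose cluster in $G$ is finite and has more than $k$ vertices. Then
$$K_n+K_n'\le I_n+W_{n,k}+2k .$$
Since $n^{-d}\,\mathbb EW_{n,k}=\mathbb EW_{1,k}\to0$ as $k\to\infty$, we get $\mathbb E(K_n+K'_n-I_n)_+=o(n^d)$.

The lower bound says that $\mathbb E(K_n-I_n)\ge-o(n^d)$. Together these give $\mathbb EK'_n=o(n^d)$ and $\mathbb E|K_n-I_n|=o(n^d)$. By the mean ergodic theorem, $I_n/n^d\to\theta$ in $L^1$. This proves both limits.

Finally, $M_{Q_n}(B)\ge M_B(B)$, so (2) gives $g_{2^j\ell}\ge g_\ell-C\ell^{-\alpha}$. Letting $j\to\infty$ gives $\theta\ge g_\ell-C\ell^{-\alpha}$. $\square$

## 4. Continuity and truncation

*Proof of Theorem 2.* Bond percolation multiplies the connection probability $1-e^{-\varphi}$ by $p$. This gives a model of the same kind, with $q$ replaced by $pq$. Fix $p_0>0$. Because $1/(stq)=o(\rho^2)$, condition (1) holds for all $p\in[p_0,1]$ with the same $\alpha$ and a common $r_0$. By Theorem 1,
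$$\theta(p)=\sup_{\ell\ge r_0}\big(g_\ell(p)-C\ell^{-\alpha}\big)\qquad(p_0\le p\le1).$$
On the other hand, for every $p\in[0,1]$,
$$\theta(p)=\inf_k\ \mathbb E\,\#\{x\in\eta\cap Q_1:\text{ the percolated cluster of $x$ has more than $k$ vertices}\}.$$

Given the locally finite graph $G$, each quantity being averaged in these two formulas depends on finitely many edges. Its conditional mean is therefore a polynomial in $p$, and its mean is continuous by dominated convergence. So $\theta(\cdot)$ is lower semicontinuous on $(0,1]$ and upper semicontinuous on $[0,1]$. It is also lower semicontinuous at $0$, because $\theta(0)=0$. $\square$

*Proof of Theorem 3.* We may assume $\theta>0$. For $z\in\mathbb Z^d$, let $B_z=nz+Q_n$, and let $\hat B_z$ be the concentric cube of side $3n$. Call a cluster *large* if it has at least $\theta n^d/2$ vertices. Call $z$ *good* if $G[B_z]$ has a large cluster and $G[\hat B_z]$ has only one large cluster.

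By Theorem 1, $\mathbb P(z\text{ is good})\to1$. Once $n$ exceeds the range of dependence of $\eta$, the good sites form a $3$-dependent field in the sup norm. By [10], a $3$-dependent field whose marginals tend to $1$ dominates independent site percolation with parameter tending to $1$. Let $H_n$ be the event that $0$ lies on an infinite self-avoiding nearest-neighbour path of good sites. Since $d\ge2$, we have $\mathbb P(H_n)\to1$.

If $z$ and $z'$ are neighbouring good sites, then the large clusters of $G[B_z]$ and $G[B_{z'}]$ are connected inside $\hat B_z$. This uses only edges of length at most $3\sqrt d\,n$. Hence
$$\theta\ge\theta_{3\sqrt d\,n}\ge n^{-d}\,\mathbb E[K_n\mathbf 1_{H_n}]\longrightarrow\theta .$$
As $\theta_L$ increases with $L$, the theorem follows. $\square$

## 5. Transience

We repeat the argument of Section 3, replacing cluster size by a version that is penalised for large effective resistance.

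For a graph $H$ on $\eta$ and a finitely supported $\nu:\eta\to\mathbb R$, put
$$\|\nu\|_H^2=\inf\Big\{\sum_{e}\psi(e)^2:\ \psi\text{ is a finitely supported flow on $H$ with divergence }\nu\Big\},$$
with $\inf\emptyset=\infty$. On the linear space where it is finite, $\|\cdot\|_H$ is a quotient of an $\ell^2$ norm, so it comes from an inner product. It decreases when edges are added. The number $\|\mathbf 1_x-\mathbf 1_y\|_H^2$ is the (free) effective resistance between $x$ and $y$.

For a finite non-empty $A\subset\eta$, let $\pi_A$ be the uniform probability distribution on $A$. Given $R\ge1$, define
$$S_H(A)=\sum_{x\in A}\|\mathbf 1_x-\pi_A\|_H^2,\qquad F_H(B)=\max_{A\subset\eta\cap B}\Big(|A|-\frac{S_H(A)}R\Big),$$
where $S_H(\emptyset)=0$. Then $0\le F_H(B)\le|\eta\cap B|$, and $F_H(B)$ increases with $H$, $B$ and $R$. Since $F_H(B)\ge0$, every maximiser $A$ satisfies
$$S_H(A)\le R|A|.\tag{3}$$

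**Lemma 3.** For every $R\ge1$,
$$\mathbb EF_G(B)\ge\mathbb EF_G(B_1)+\mathbb EF_G(B_2)-9r^{d-\alpha}.$$

*Proof.* Condition on $\eta$. If $h=0$ there is no loss, so suppose $h\ge1$. Let $A_i$ be a maximiser for $F_G(B_i)$. It is non-empty, because singletons have value $1$. Put $\pi_i=\pi_{A_i}$ and $a=\min(|A_1|,|A_2|)$.

For an integer $m\ge0$, add independent uniform edges $e_1,\dots,e_m\in V_1\times V_2$ to $G$, and call the result $G^+$. Put
$$D=F_G(B_1)+F_G(B_2)-F_{G^+}(B).$$
We have two bounds:
$$D\le a,\qquad D\le\frac aR\,\|\pi_1-\pi_2\|_{G^+}^2.\tag{4}$$
The first holds because $F_G(B_i)\le\min(|A_i|,F_{G^+}(B))$ for $i=1,2$. For the second, take $A=A_1\cup A_2$ in the definition of $F_{G^+}(B)$, and use the decomposition of variance
$$S_{G^+}(A)=S_{G^+}(A_1)+S_{G^+}(A_2)+\frac{|A_1||A_2|}{|A_1|+|A_2|}\,\|\pi_1-\pi_2\|_{G^+}^2 .$$

Let $J$ be the number of indices $k$ with $e_k\in A_1\times A_2$. Condition on $G$ and on a value $J\ge1$. These $J$ edges are then independent and uniform in $A_1\times A_2$. Let $\hat\pi_i$ be the empirical distribution of their endpoints in $A_i$. The difference $\hat\pi_i-\pi_i$ is an average of $J$ independent centred vectors, so (3) gives
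$$\mathbb E\big[\|\hat\pi_i-\pi_i\|_G^2\ \big|\ G,J\big]=\frac{S_G(A_i)}{J|A_i|}\le\frac RJ .$$
Sending $1/J$ along each of the $J$ edges gives a flow with divergence $\hat\pi_1-\hat\pi_2$. Any two of these edges coincide with probability at most $a^{-2}$, so
$$\mathbb E\big[\|\hat\pi_1-\hat\pi_2\|_{G^+}^2\ \big|\ G,J\big]\le\frac1J+\frac1{a^2}.$$
By the triangle inequality and $(x+y+z)^2\le3(x^2+y^2+z^2)$, the conditional mean of $\|\pi_1-\pi_2\|^2_{G^+}$ is at most $R(9/J+3/a^2)$. So (4) yields
$$\mathbb E[D\mid G,J]\le3+\frac{18a}{J+1}.$$
This also holds for $J=0$, since $D\le a$.

Given $G$, the variable $J$ is binomial with $m$ trials and success probability $w\ge a^2/(hN)$. Hence $\mathbb E[1/(J+1)\mid G]\le1/((m+1)w)$, and
$$\mathbb E[D\mid G]\le\min\Big(a,\ 3+\frac{18hN}{(m+1)a}\Big)\le3+5\sqrt{\frac{hN}{m+1}} .$$

It remains to remove the added edges. For each $k\le m$, fix $e_1,\dots,e_{k-1}$ and apply Lemma 1 to $H\mapsto F_{H+e_1+\dots+e_{k-1}}(B)/N$. Summing over $k$ gives $\mathbb E_\eta F_{G^+}(B)\le\mathbb E_\eta F_G(B)+mN\sqrt{\rho/h}$. Thus
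$$\mathbb E_\eta\big[F_G(B_1)+F_G(B_2)-F_G(B)\big]\le3+5\sqrt{\frac{hN}{m+1}}+mN\sqrt{\frac\rho h}.$$
With $m=\lfloor(h^2/(N\rho))^{1/3}\rfloor$, the right side is at most
$$3+6h^{1/6}N^{2/3}\rho^{1/6}\le 3+6N^{5/6}\rho^{1/6}.$$
By Jensen's inequality its mean is at most $3+6r^{d-\alpha}\le9r^{d-\alpha}$. $\square$

*Proof of Theorem 4.* Sum Lemma 3 over scales as in (2) and use stationarity. For every $R\ge1$, every integer $\ell\ge r_0$ and $n=2^j\ell$, this gives
$$n^{-d}\,\mathbb EF_G(Q_n)\ge\ell^{-d}\,\mathbb EF_G(Q_\ell)-9C\ell^{-\alpha}.$$
Fix $\ell$ with $9C\ell^{-\alpha}\le\theta/4$. Since $\mathcal C$ is connected, $S_G(\mathcal C\cap Q_\ell)$ is finite. By monotone convergence we can therefore fix $R$ with $\mathbb EF_G(Q_\ell)\ge\frac34\theta\ell^d$. Then
$$\mathbb EF_G(Q_n)\ge\theta n^d/2\qquad\text{for all }n=2^j\ell.\tag{5}$$

Let $b(x)$ be the number of vertices within effective resistance $8R$ of $x$, and let $A$ be a maximiser for $F_G(Q_n)$. By (3), at least half of the points $x\in A$ satisfy $\|\mathbf 1_x-\pi_A\|_G^2\le2R$. Any two such points are within resistance $8R$ of each other. So for every $k$,
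$$\tfrac12F_G(Q_n)\le\tfrac12|A|\le k+\#\{x\in\eta\cap Q_n:b(x)>k\}.$$
Take expectations, divide by $n^d$ and use (5). Letting first $n\to\infty$ and then $k\to\infty$, we obtain
$$\mathbb E\,\#\{x\in\eta\cap Q_1:b(x)=\infty\}\ge\theta/4 .$$

By ergodicity, almost surely some vertex $x$ has $b(x)=\infty$. Such a vertex lies in $\mathcal C$. Every graph-distance ball around $x$ is finite, so it misses some vertex within resistance $8R$ of $x$. By Thomson's principle, the resistance from $x$ to the complement of each such ball is at most $8R$. The resistance from $x$ to infinity is therefore finite, and $\mathcal C$ is transient [11, Chapter 2]. $\square$

## Appendix. Uniqueness is automatic

Uniqueness of the infinite cluster is assumed in [12]. For completeness we derive it from (1) and local finiteness, following Burton and Keane [5] and Gandolfi, Keane and Newman [7]. In particular, it holds for every $p$ in Theorem 2.

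Let $B=Q_\ell$, and take $s,t,q$ as in (1) for some $r\ge\max(r_0,\sqrt d\,\ell)$. Multiply the vertex marks in $B$ by $\min(s,t)$, and the marks of pairs inside $B$ by $q$. In the resulting graph $\tilde G\supset G$, the set $\eta\cap B$ is a clique. The law of $\tilde G$ is absolutely continuous with respect to that of $G$. So $\tilde G$ is locally finite, and it differs from $G$ by finitely many edges, all with an endpoint in $B$.

By ergodicity, the number of infinite clusters is almost surely a constant, and this constant is the same for $G$ and $\tilde G$. It cannot be finite and at least $2$: for large $\ell$, the cube $B$ would meet two infinite clusters with positive probability, and $\tilde G$ would then have fewer.

Suppose the number is infinite. Call a cube a *fork* if its vertices form a clique whose removal leaves at least three infinite components adjacent to it. For large $\ell$, the cube $B$ meets three infinite clusters of $G$ with positive probability, and it is then a fork in $\tilde G$. Hence $B$ is a fork in $G$ with some probability $c>0$.

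Tile $Q=Q_{j\ell}$ by $j^d$ cubes of side $\ell$. Call a vertex of $Q$ an *exit* if it has a neighbour outside $Q$. For any $L$, an exit is either within distance $L$ of the boundary or has an edge longer than $L$. By local finiteness, the density of vertices with such an edge tends to $0$ as $L\to\infty$. So the expected number of exits is $o(j^d)$.

In $G[Q]$, contract each fork of the tiling to a point, and colour the images of the exits red. Take a minimal forest that connects every pair of red points connected in the contracted graph. Its leaves are red. A fork containing no exit separates three red points of its component from one another, so it has degree at least $3$ in the forest.

A forest has no more vertices of degree at least $3$ than leaves. Counting also the forks that contain an exit, we find that there are at most twice as many forks as exits. Thus $cj^d=o(j^d)$, a contradiction. $\square$
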